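# The nearest stable matrix, the nearest singular pencil and the generalized Wilkinson problem are NP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pseudospectra and singular values determine the distance from a matrix to the matrices with a double eigenvalue. We show that the main neighbouring problems are intractable. Under unstructured perturbations, each of the following is strongly NP-hard to approximate within any polynomial factor: the distance to the matrices with spectrum in any fixed nonempty closed proper subset of $\mathbb C$; the distance from a pencil or matrix polynomial to singularity; and the distance to the matrices with an eigenvalue of prescribed algebraic multiplicity. We also determine the exact range of validity of Malyshev's singular value formula. It is known to hold for multiplicity $r\le2$. We show that for every $r\ge3$ it fails by an unbounded factor, and on an open set of matrices of order $r+2$.

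## 1. Introduction

Throughout, $\|\cdot\|$ is the spectral norm, $s_{-k}$ is the $k$-th smallest singular value, and $\mathbb F$ is $\mathbb R$ or $\mathbb C$.

### 1.1 The problems and what was known

Wilkinson asked for the distance from a matrix to the matrices with a multiple eigenvalue. Malyshev [Ma] gave a singular value formula for it. Alam and Bora [AB] showed that it is the first $\varepsilon$ at which two components of the $\varepsilon$-pseudospectrum meet. Boulton, Lancaster and Psarrakos [BLP] extended this description to matrix polynomials. Comparable solutions have long been sought for three further problems.

**The generalized Wilkinson problem.** For $A\in\mathbb C^{n\times n}$, let $w_r(A,\lambda)$ be the least $\|E\|$ such that $\lambda$ is an eigenvalue of $A+E$ of algebraic multiplicity at least $r$. Put $w_r(A)=\inf_\lambda w_r(A,\lambda)$ and
$$\mu_r(A,\lambda)=\sup_\Gamma\ s_{-r}\big(I_r\otimes(A-\lambda I)+\Gamma\otimes I_n\big),$$
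where $\Gamma=(\gamma_{ij})$ ranges over the strictly upper triangular $r\times r$ matrices. One always has $\mu_r(A,\lambda)\le w_r(A,\lambda)$. Equality is the Eckart–Young theorem for $r=1$ and Malyshev's theorem for $r=2$.

Ikramov and Nazari [IN] stated equality for $r=3$ when the supremum is attained with $\gamma_{12}\gamma_{23}\ne0$. Mengi [Me] proved equality for every $r$ under a multiplicity qualification and a linear independence qualification at the maximizer. Similar conditional formulas exist for pencils [KMNT] and matrix polynomials [KM].

**The nearest stable matrix.** For a closed set $\Omega\subset\mathbb C$ and $A\in\mathbb F^{n\times n}$, let $d_\Omega(A)$ be the least $\|E\|$, with $E\in\mathbb F^{n\times n}$, such that all eigenvalues of $A+E$ lie in $\Omega$. This includes Hurwitz stability, Schur stability, real spectrum and nilpotency. The practical algorithms, such as [ONV, GS, NP1], do not guarantee a global minimum.

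**The distance to singularity.** For a square matrix polynomial $P$ of degree $m$ over $\mathbb F$, let $d_{\rm sing}(P)$ be the least value of $\max_k\|E_k\|$ over all $E(\lambda)=\sum_{k\le m}E_k\lambda^k$ over $\mathbb F$ with $\det(P+E)\equiv0$. For pencils this is the problem of Byers, He and Mehrmann [BHM]. See [DNN] for a recent algorithm and [NP2] for a current survey of nearness problems.

Hardness is known for *structured* perturbations. Examples are interval matrices [PR], feedback with bounded entries [BT], and output feedback pole placement [Fu]. Very recently, stabilization by static output feedback $A+BKC$ was proved NP-hard [Lö, SOF]. In these problems the input specifies which perturbations are allowed. In the three problems above every perturbation is allowed, and the distance is unitarily invariant. To our knowledge none of the three was known to be NP-hard, even to solve exactly.

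### 1.2 Results

To approximate $d$ within a factor $\kappa$ is to output a number in $[d,\kappa d]$. "Strongly NP-hard" means NP-hard on rational inputs whose numerators and denominators are bounded by a polynomial in the order $n$. We allow polynomial-time Turing reductions.

**Theorem A.** *Fix $c>0$. Each of the following is strongly NP-hard to approximate within a factor $n^c$:*

1. *$d_\Omega(A)$, for every fixed closed $\Omega\ne\mathbb C$ with $\Omega\cap\mathbb F\neq\emptyset$;*
2. *$d_{\rm sing}(P)$, for every fixed degree $m\ge1$;*
3. *$w_r(A)$ with $r$ part of the input, already for $r=n$.*

*For entries written in binary, approximation within $2^{n^c}$ is NP-hard, provided in case 1 that $\Omega\cap\mathbb F$ contains a point of $\mathbb Q(i)$. All these statements also hold for the Frobenius norm, and for any norm within a factor $n^{O(1)}$ of the spectral norm.*

The hypothesis in case 1 excludes only degenerate problems. If $\Omega=\mathbb C$, the distance is zero. If $\Omega\cap\mathbb F=\emptyset$, no matrix of odd order is feasible.

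Theorem A follows from two gap theorems. An instance $\Phi$ of *positive one-in-three satisfiability* is a list of triples from $\{1,\dots,\nu\}$. It is *satisfiable* if some $x\in\{\pm1\}^\nu$ has $x_a+x_b+x_c=-1$ for every triple $\{a,b,c\}$. Deciding this is NP-complete [Sc; GJ, problem LO4]. Let $|\Phi|$ be $\nu$ plus the number of triples.

**Theorem B.** *Fix an open set $U\subset\mathbb C$ that meets the unit circle. Given $\Phi$ and an integer $K\ge1$, one can compute, in time polynomial in $|\Phi|$ and $\log K$, an integer $q\geq n$ and a matrix $A\in q^{-1}\mathbb Z^{n\times n}$ as follows. The order $n=\Theta(|\Phi|)$ does not depend on $K$, and $q,\|A\|\le(nK)^{O(1)}$. With $\varepsilon=n^4/q$:*

- *If $\Phi$ is satisfiable, then $A+E$ is nilpotent for some real $E$ with $\|E\|\le\varepsilon$.*
- *Otherwise, for every complex $E$ with $\|E\|\le K\varepsilon$, the matrix $A+E$ has an eigenvalue in $U$ and has at least two distinct eigenvalues.*

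**Theorem C.** *Given $\Phi$ and $K$, one can compute, in time polynomial in $|\Phi|$ and $\log K$, an integer pencil $P(\lambda)=P_0+\lambda P_1$ as follows. Its order $n=\Theta(|\Phi|)$ does not depend on $K$, and its entries are bounded by $(nK)^{O(1)}$.*

- *If $\Phi$ is satisfiable, then $\det(P(\lambda)+E_0)\equiv0$ for some real constant $E_0$ with $\|E_0\|\le n^4$.*
- *Otherwise $\det(P+E)\not\equiv0$ for every complex matrix polynomial $E$, of any degree, whose coefficients have norm at most $Kn^4$.*

Thus, unless NP = coNP, no family of lower bounds with certificates checkable in polynomial time is always accurate to a polynomial factor for $w_n$ or $d_{\rm sing}$. For Malyshev's bound we prove an unconditional and sharp result.

**Theorem D.** *For $r\ge3$ and $\tau\ge1$ let*
$$H_\tau=\begin{pmatrix}0&\tau&0&0\\0&0&1&0\\1&0&0&\tau\\0&0&0&0\end{pmatrix},\qquad A_\tau=H_\tau\oplus0_{r-2}.$$
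*There is $c_r>0$, independent of $\tau$, such that*
$$\mu_r(A_\tau,0)\le\tau^{-1/2},\qquad w_r(A_\tau,0)\ge c_r,\qquad w_r(A_\tau)\ge c_r\tau^{-1/3}.$$
*Consequently each of the identities $w_r(A,\lambda)=\mu_r(A,\lambda)$ and $w_r(A)=\inf_\lambda\mu_r(A,\lambda)$ holds for all matrices if and only if $r\le2$.*

All these quantities are 1-Lipschitz in $A$, so the identities fail on open sets. In particular, the qualifications in [Me] do not hold generically.

Although the formula fails, fixed multiplicity remains tractable. This follows quickly from a theorem of Grigoriev and Pasechnik.

**Proposition E.** *For each fixed $r$, one can decide in polynomial time whether $w_r(A)\le\varepsilon$, given $A$ over $\mathbb Q(i)$ and rational $\varepsilon\geq0$.*

### 1.3 Method

We encode $\Phi$ by $2\times2$ matrices that must be simultaneously nilpotent, or simultaneously singular. We place them at roots of unity as the values of one matrix polynomial, which we then linearize. This gives a structured problem with a large gap. Placing constraints at separate frequencies is similar in spirit to [Lö], but we use no result of that paper.

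A graded similarity then makes the permitted perturbations cheap and all others ineffective. This removes the structure.

Theorem D rests on a doubling argument. It was suggested by the gap between the commutative and noncommutative ranks of a space of matrices.

## 2. Encoding satisfiability in a matrix polynomial

In Sections 2–5, the constants in $O(\cdot)$ estimates are absolute.

### 2.1 Tests

The unknown is $X=[X_1\ \cdots\ X_\nu]\in\mathbb C^{2\times2\nu}$, where $X_a=\begin{pmatrix}\alpha_a&\beta_a\\\gamma_a&\delta_a\end{pmatrix}$. A *test* is a map $T(X)=F+XV$ with $F\in\mathbb Z^{2\times2}$ and $V\in\mathbb Z^{2\nu\times2}$.

Consider the following affine functions, for each variable $a$ and each triple $\{a,b,c\}$:
$$\beta_a,\qquad\gamma_a,\qquad\alpha_a+\beta_a-\gamma_a-\delta_a,\qquad1+\alpha_a+\alpha_b+\alpha_c.\tag{1}$$
Each has the form $w^Tu(X)$ with $u(X)=f+Xv$. The respective pairs $(w,u)$ are
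$$(e_1,X_ae_2),\quad(e_2,X_ae_1),\quad\big(e_1-e_2,\,X_a(e_1+e_2)\big),\quad\big(e_1,\,e_1+(X_a+X_b+X_c)e_1\big).$$
Write $w^\perp=(-w_2,w_1)^T$. Both $u(X)w^T$ and $[\,u(X)\ \ w^\perp]$ are tests, and
$$\operatorname{tr}(uw^T)=\det[\,u\ \ w^\perp]=w^Tu.$$
For each variable we also use the test
$$G_a(X)=\begin{pmatrix}0&1\\-1&0\end{pmatrix}+X_a\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\det G_a=(1-\beta_a)(1-\gamma_a)-\alpha_a\delta_a .$$

The *nilpotent system* consists of the tests $uw^T$ and $G_a$. The *singular system* consists of the tests $[\,u\ \ w^\perp]$ and $G_a$. Each system has $\ell\le4|\Phi|$ tests.

**Lemma 1.**

*(a) If $\Phi$ is satisfiable, some real $X$ makes all tests of the nilpotent system nilpotent and all tests of the singular system singular. The values of the tests have entries $O(1)$.*

*(b) If $\Phi$ is unsatisfiable, then for every complex $X$ some test of the nilpotent system has $\max(|\operatorname{tr}T(X)|,|\det T(X)|)>1/100$, and some test of the singular system has $|\det T(X)|>1/100$.*

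*Proof.* (a) Take $X_a=x_aI$ for a satisfying assignment $x$. The functions (1) vanish, and each $G_a$ has trace and determinant zero.

(b) Let $\eta=1/100$. If either conclusion fails, then all the functions (1) and all $\det G_a$ have modulus at most $\eta$. Hence $|\alpha_a-\delta_a|\le3\eta$ and $|\alpha_a\delta_a-1|\le4\eta$. It follows that $|\alpha_a|\le2$, and then that $|\alpha_a^2-1|\le10\eta$.

One of $|\alpha_a\pm1|$ is at least 1, so $|\alpha_a-x_a|\le10\eta$ for some $x_a\in\{\pm1\}$. For each triple, the integer $1+x_a+x_b+x_c$ has modulus at most $31\eta<1$. So $x$ satisfies $\Phi$, a contradiction. ∎

### 2.2 Interpolation

Fix a closed arc $J\subset U$ of the unit circle that has positive length and avoids $\pm1$. For Theorem C take $U=\mathbb C$. Put
$$M=M_0|\Phi|,\qquad d=7M,\qquad n=2d=14M.$$
The integer $M_0$ depends only on $U$. We choose it so large that:

- $J$ contains $\ell$ distinct $M$-th roots of unity $\zeta_1,\dots,\zeta_\ell$;
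- the closed discs of radius $1/n$ centred on $J$ lie in $U$;
- every estimate below that is asserted for large $n$ holds.

Let $T_1,\dots,T_\ell$ be either system. To each $M$-th root of unity $\zeta$ attach a test $T_\zeta(X)=F_\zeta+XV_\zeta$. It is $T_j$ if $\zeta\in\{\zeta_j,\bar\zeta_j\}$, and the zero test otherwise. Thus $T_{\bar\zeta}=T_\zeta$.

Given numbers $(y_\zeta)_{\zeta^M=1}$, let $p(z)=\sum_{k<M}p_kz^k$ satisfy $p(\zeta)=y_\zeta$, and set
$$(\mathcal Iy)(z)=p(z)-\frac{zp'(z)(z^M-1)}M=\sum_{k<M}p_kz^k\Big(1+\frac kM-\frac kMz^M\Big).$$
This polynomial has degree at most $2M-1$. At each $\zeta$ it has value $y_\zeta$ and derivative zero. Since $\sum|p_k|^2=M^{-1}\sum|y_\zeta|^2$,
$$\max_{|z|=1}|(\mathcal Iy)(z)|\le3\sqrt M\max_\zeta|y_\zeta|.\tag{2}$$
If $y_{\bar\zeta}=y_\zeta\in\mathbb R$ for all $\zeta$, then $\mathcal Iy$ has real coefficients. We apply $\mathcal I$ entrywise to vectors and matrices.

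Let $\mathcal Z$ be the set of $2\times2$ matrix polynomials $Z$ of degree at most $6M-3$ for which there is a complex $X$ with
$$Z(\zeta)=T_\zeta(X),\qquad Z'(\zeta)=0\qquad\text{whenever }\zeta^M=1.$$
It contains the real polynomial $Z_0=\mathcal I(F_\zeta)$, whose norm is $O(\sqrt n)$ on the unit circle.

Let $\mathcal V$ be the linear space of $1\times2$ polynomials $v$ of degree at most $6M-3$ for which there is a row $x\in\mathbb C^{1\times2\nu}$ with $v(\zeta)=xV_\zeta$ and $v'(\zeta)=0$ for all $\zeta$. The two rows of $X$ can be chosen independently. Hence
$$Z\in\mathcal Z\iff\text{both rows of }Z-Z_0\text{ lie in }\mathcal V.\tag{3}$$
Since $V_{\bar\zeta}=V_\zeta$ is real, $\mathcal V$ is closed under conjugation of coefficients.

**Lemma 2.** *Suppose $\Phi$ is satisfiable. Then $\mathcal Z$ contains a real $Z$ with $\max_{|z|=1}\|Z(z)\|=O(n^{3/2})$ such that $Z^2\equiv0$ for the nilpotent system, and $\det Z\equiv0$ for the singular system.*

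*Proof.* Take $X$ from Lemma 1(a). For the nilpotent system write $T_\zeta(X)=c_\zeta\,p_\zeta(p_\zeta^\perp)^T$, where $p_\zeta$ is a real unit vector and $c_\zeta=O(1)$ is real. Make the same choice at $\zeta$ and $\bar\zeta$. With $c=\mathcal I(c_\zeta)$ and $p=\mathcal I(p_\zeta)$, put
$$Z(z)=c(z)\,p(z)\,(p(z)^\perp)^T.$$
Then $Z^2\equiv0$ and $\deg Z\le6M-3$. At each $\zeta$, the polynomial $Z$ has the required value, and its derivative vanishes by the product rule. The bound follows from (2).

For the singular system write $T_\zeta(X)=p_\zeta q_\zeta^T$ with bounded real vectors, and interpolate the two factors in the same way. ∎

## 3. Removing the structure

**Lemma 3.** *Let $Q,\Pi$ be real orthogonal projections with $Q\Pi=0$, and let $t\ge1$. Put*
$$S=tQ+(I-Q-\Pi)+t^{-1}\Pi,\qquad\Psi(E)=t^{-2}SES^{-1}.$$
*Then for every complex matrix $E$,*
$$\Psi(QE\Pi)=QE\Pi,\qquad\|\Psi(E)\|\le\|E\|,\qquad\|\Psi(E)-QE\Pi\|\le2\|E\|/t.$$

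*Proof.* We have $S^{-1}=t^{-1}Q+(I-Q-\Pi)+t\Pi$. Thus $SQ=tQ$ and $\Pi S^{-1}=t\Pi$, which gives the first claim. The matrices $S/t$ and $S^{-1}/t$ have norm at most 1. They lie within $1/t$ of $Q$ and $\Pi$, respectively. Since $\Psi(E)=(S/t)E(S^{-1}/t)$, the other two claims follow. ∎

Write vectors of $\mathbb C^n$ in blocks $x_0,\dots,x_{d-1}\in\mathbb C^2$. Let $N$ be the block shift: $(Nx)_k=x_{k+1}$ for $k<d-1$, and $(Nx)_{d-1}=0$. Let $B\in\mathbb R^{n\times2}$ be the inclusion of the last block, and put $Q=BB^T$.

For a polynomial $Y(z)=\sum_{k<d}Y_kz^k$ with two columns, write $[Y]=[Y_0\ \cdots\ Y_{d-1}]$. The Neumann series and Parseval's identity give
$$[Y](zI-N)^{-1}B=z^{-d}Y(z),\qquad\|[Y]\|\le\max_{|z|=1}\|Y(z)\|_F.\tag{4}$$

Set $\phi(z)=n^2(z^M-1)$ for the nilpotent system, and $\phi=1$ for the singular system. Let $\Pi$ be the orthogonal projection whose row space is $\{[\phi v]:v\in\mathcal V\}$. This space is closed under conjugation, so $\Pi$ is real. Since $\deg(\phi v)\le d-3$, we have $\Pi B=0$, and hence $Q\Pi=0$. By (3),
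$$\{QE\Pi:E\in\mathbb C^{n\times n}\}=\{B[\phi(Z-Z_0)]:Z\in\mathcal Z\}.\tag{5}$$
We apply Lemma 3 to these $Q,\Pi$, with
$$R=3Kn^4,\qquad t=24n^3R^3.$$

Let $Z$ be the polynomial of Lemma 2, when $\Phi$ is satisfiable. By (4), $\|[\phi Z_0]\|=O(n^{5/2})$ and $\|[\phi(Z-Z_0)]\|=O(n^{7/2})$. So for large $n$,
$$\|[\phi Z_0]\|\le n^4,\qquad\|[\phi(Z-Z_0)]\|\le n^4-n.\tag{6}$$

For $Z\in\mathcal Z$ define
$$C(Z)=N+B[\phi Z],\qquad\text{and put}\quad A_*=\Psi^{-1}(C(Z_0))=t^2S^{-1}C(Z_0)S.$$
The matrix $A_*$ is real, and $\|A_*\|\le t^4(1+n^4)$. Let $\widehat A$ be an integer matrix whose entries differ from those of $A_*$ by at most 1. Then $\|\widehat A-A_*\|\le n$.

Such an $\widehat A$ can be computed in time polynomial in $|\Phi|$ and $\log K$. Indeed, $Z_0$, a basis of $\mathcal V$, $\Pi$ and $A_*$ are obtained by exact linear algebra over $\mathbb Q(e^{2\pi i/M})$. This field has degree at most $M$, so the work reduces to rational linear algebra of polynomial size. The entries of $A_*$ are then evaluated to within $1/2$ and rounded.

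**Lemma 4.**

*(a) If $\Phi$ is satisfiable and $Z$ is as in Lemma 2, then $\Psi(\widehat A+E)=C(Z)$ for some real $E$ with $\|E\|\le n^4$.*

*(b) For every complex $E$ with $\|E\|\le Kn^4$, there are $Z\in\mathcal Z$ and a matrix $\Delta$ such that*
$$\Psi(\widehat A+E)=C(Z)+\Delta,\qquad\|[\phi Z]\|\le R,\qquad\|\Delta\|\le\frac{2R}t=\frac1{12n^3R^2}.$$

*Proof.* (a) Take $E=A_*-\widehat A+B[\phi(Z-Z_0)]$, and use (5), (6) and Lemma 3.

(b) Put $E'=\widehat A+E-A_*$, so that $\|E'\|\le2Kn^4$. By (5), $QE'\Pi=B[\phi(Z-Z_0)]$ for some $Z\in\mathcal Z$. Then $\|[\phi Z]\|\le n^4+2Kn^4\le R$. Take $\Delta=\Psi(E')-QE'\Pi$ and apply Lemma 3. ∎

## 4. Proof of Theorem B

Use the nilpotent system. The next lemma shows that a violated test forces an eigenvalue near its root of unity.

**Lemma 5.** *Suppose $\Phi$ is unsatisfiable, $Z\in\mathcal Z$, $\|[\phi Z]\|\le R$, and $\|\Delta\|\le1/(12n^3R^2)$. Then $C(Z)+\Delta$ has an eigenvalue within $1/n$ of some $\zeta_j$.*

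*Proof.* By Lemma 1(b), there is $\zeta=\zeta_j$ such that $T=Z(\zeta)$ satisfies
$$\max(|\operatorname{tr}T|,|\det T|)>1/100.\tag{7}$$
Write $z=\zeta(1+s/n)$ with $|s|\le1$. Since $(1-1/n)^d\ge1/2$, we have
$$\|(zI-N)^{-1}\|\le\sum_{k=1}^d|z|^{-k}\le n.$$
Therefore $zI-N-\Delta$ is invertible. Its inverse has norm at most $2n$ and differs from $(zI-N)^{-1}$ by at most $2n^2\|\Delta\|$. Define
$$h(s)=\frac{\det(zI-C(Z)-\Delta)}{\det(zI-N-\Delta)}=\det\big(I_2-[\phi Z](zI-N-\Delta)^{-1}B\big).$$
By (4), the corresponding function for $\Delta=0$ is
$$h_0(s)=\det\big(I_2-z^{-d}\phi(z)Z(z)\big).$$
The two $2\times2$ matrices here have norm at most $3nR$, and they differ by at most $2n^2R\|\Delta\|$. For $2\times2$ matrices, $|\det Y-\det Y'|\le2\max(\|Y\|,\|Y'\|)\|Y-Y'\|$. Hence
$$|h(s)-h_0(s)|\le12n^3R^2\|\Delta\|\le1\qquad(|s|\le1).\tag{8}$$

Now expand at $s=0$. Since $\zeta^M=\zeta^d=1$,
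$$z^{-d}\phi(z)=n^2\Big(\frac s{14}+bs^2+\cdots\Big),\qquad b=\frac{\binom M2-dM}{n^2},\qquad|b|\le1.$$
Since $Z'(\zeta)=0$, the difference $Z(z)-T$ is divisible by $s^2$. Thus $h_0(s)=1+a_1s+a_2s^2+\cdots$, where
$$a_1=-\frac{n^2}{14}\operatorname{tr}T,\qquad a_2=\frac{n^4}{196}\det T-n^2b\operatorname{tr}T.\tag{9}$$

Suppose that $C(Z)+\Delta$ has no eigenvalue with $|z-\zeta|\le1/n$. Factoring the numerator and denominator of $h$ gives
$$h(s)=h(0)\prod_{i=1}^n\frac{1-\kappa_is}{1-\kappa_i's},\qquad|\kappa_i|,|\kappa_i'|<1.$$
By (8), $|h(0)|\le2$. So the Taylor coefficients of $h$ are bounded in modulus by those of $2(1-s)^{-2n}$. In particular, the coefficients of $s$ and $s^2$ are $O(n)$ and $O(n^2)$.

By (8) and Cauchy's estimate, $a_1=O(n)$ and $a_2=O(n^2)$. Then (9) gives $\operatorname{tr}T=O(n^{-1})$ and $\det T=O(n^{-2})$. For large $n$ this contradicts (7). ∎

Put $q=t^2$ and $A=\widehat A/q$. The size and time bounds were established in Section 3. For every $E$,
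$$S(A+E)S^{-1}=\Psi(\widehat A+qE).$$

Suppose $\Phi$ is satisfiable. Lemma 4(a) gives a real $E$ with $\|E\|\le\varepsilon$ such that $A+E$ is similar to $C(Z)$, where $Z^2\equiv0$. By (4),
$$\det(zI-C(Z))=z^n\det\big(I_2-z^{-d}\phi(z)Z(z)\big)=z^n.$$
So $A+E$ is nilpotent.

Suppose $\Phi$ is unsatisfiable and $\|E\|\le K\varepsilon$. By Lemma 4(b), $A+E$ is similar to a matrix $C(Z)+\Delta$ as in Lemma 5. It therefore has an eigenvalue within $1/n$ of some $\zeta_j$. This eigenvalue lies in $U$ and has modulus greater than $1/2$.

Finally, $\operatorname{tr}C(Z)=\operatorname{tr}([\phi Z]B)=0$. So the mean of the eigenvalues of $A+E$ has modulus at most $\|\Delta\|<1/2$, and the eigenvalues are not all equal. ∎

## 5. Proof of Theorem C

Use the singular system, so that $\phi=1$. Define
$$P(\lambda)=\widehat A-\lambda t^3(I-Q),\qquad\mathcal L_Z(z)=C(Z)-z(I-Q).$$
Since $S$ commutes with $Q$, we have $\Psi(t^3(I-Q))=t(I-Q)$. The blocks of $\mathcal L_Z(z)x$ are $x_{k+1}-zx_k$ for $k<d-1$, followed by $[Z]x$.

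Suppose $\Phi$ is satisfiable. Lemma 4(a) gives a real $E_0$ with $\|E_0\|\le n^4$ and
$$\Psi(P(\lambda)+E_0)=\mathcal L_Z(t\lambda),\qquad\det Z\equiv0.$$
For any $z$, choose $y\ne0$ with $Z(z)y=0$. The vector with blocks $x_k=z^ky$ lies in the kernel of $\mathcal L_Z(z)$. Hence $\det(P+E_0)\equiv0$.

Suppose $\Phi$ is unsatisfiable, and let $E(\lambda)=\sum_kE_k\lambda^k$ with all $\|E_k\|\le Kn^4$. Apply Lemma 4(b) to $E_0$ to obtain $Z\in\mathcal Z$ with $\|[Z]\|\le R$. By Lemma 1(b), there is a root of unity $\zeta$ such that $T=Z(\zeta)$ has $|\det T|>1/100$. By Lemmas 3 and 4,
$$\Psi\big((P+E)(\zeta/t)\big)=\mathcal L_Z(\zeta)+\Delta',\qquad\|\Delta'\|\le\frac{2R}t+\sum_{k\ge1}\frac R{t^k}\le\frac{4R}t=\frac1{6n^3R^2}.\tag{10}$$

We bound the inverse of $\mathcal L_Z(\zeta)$. Let $\mathcal L_Z(\zeta)x=y$. The first $d-1$ block equations give $x_k=\zeta^kx_0+g_k$ with $\|g_k\|\le\sqrt d\,\|y\|$. Hence $\|g\|\le d\|y\|$.

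The last equation reads $Tx_0=y_{d-1}-[Z]g$, so $\|Tx_0\|\le nR\|y\|$. Also $\|T\|\le R\sqrt d$. Since $T$ is $2\times2$,
$$\|T^{-1}\|=\|T\|/|\det T|\le100R\sqrt d.$$
Therefore
$$\|x\|\le\sqrt d\,\|x_0\|+\|g\|\le(100\,dnR^2+d)\|y\|\le100\,n^2R^2\|y\|.$$
For $n\ge17$, the smallest singular value of $\mathcal L_Z(\zeta)$ thus exceeds the bound on $\|\Delta'\|$ in (10). So $(P+E)(\zeta/t)$ is invertible. ∎

## 6. Proof of Theorem A

Let $\kappa$ be the approximation factor, rounded up to a power of two. Since $n$ does not depend on $K$, we may take $K$ to be a large constant multiple of $\kappa$. A change of norm only multiplies the required $K$ by $n^{O(1)}$.

If $\kappa$ is polynomial in $n$, all numbers produced are polynomially bounded. If $\kappa$ is about $2^{n^c}$, they have polynomially many bits.

*Case 3.* Theorem B gives $w_n(A)\le\varepsilon$ if $\Phi$ is satisfiable, and $w_n(A)\ge K\varepsilon$ otherwise.

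*Case 2.* Take $P(\lambda)+\lambda^mI$, with $P$ from Theorem C. This has degree $m$ and an invertible leading coefficient. Over either field, its distance to singularity is at most $n^4$ if $\Phi$ is satisfiable, and at least $Kn^4-1$ otherwise.

*Case 1.* Fix $\omega\in\Omega\cap\mathbb F$. The complement of $\Omega$ is open and nonempty, so there is $\xi\notin\Omega$ with $\rho=|\xi-\omega|$ rational. Choose $\delta>0$ such that the open disc $D(\xi,2\delta)$ misses $\Omega$. Apply Theorem B with
$$U=\rho^{-1}\big(D(\xi,\delta)-\omega\big).$$

Fix an interval (if $\mathbb F=\mathbb R$) or a square (if $\mathbb F=\mathbb C$) with rational vertices, of diameter less than $\delta$, containing $\omega$ in its interior. For each of its $O(q^2)$ points $\omega'\in q^{-1}\mathbb Z[i]$, form $A'=\omega'I+\rho A$.

If $\Phi$ is unsatisfiable, then $d_\Omega(A')\ge\rho K\varepsilon$ for every $\omega'$, because $\omega'+\rho U\subset D(\xi,2\delta)$. If $\Phi$ is satisfiable and $n$ is large, some $\omega'$ has $|\omega'-\omega|\le2/q\le\varepsilon$. For this point $d_\Omega(A')\le(1+\rho)\varepsilon$.

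When $K$ is polynomial in $n$, polynomially many queries therefore decide $\Phi$. If $\omega\in\mathbb Q(i)$, the single query $\omega'=\omega$ suffices, and $K$ may be exponentially large. ∎

In these instances with polynomial $K$, the threshold distance is an inverse polynomial fraction of the norm of the input. We make no claim about additive errors that are a fixed fraction of that norm.

## 7. Proof of Theorem D

Write $\mathcal K_\Gamma(A)=I_r\otimes A+\Gamma\otimes I$. Let the Jordan blocks of $A$ at $0$ have sizes $k_i$, and let those of the nilpotent matrix $\Gamma$ have sizes $l_j$. The classical count of solutions of a homogeneous Sylvester equation [Ga, Ch. VIII] gives
$$\dim\ker\mathcal K_\Gamma(A)=\sum_{i,j}\min(k_i,l_j)\ge\min\Big(\sum_ik_i,\ r\Big).\tag{11}$$

### The upper bound on $\mu_r$

Write $H=H_\tau$, and consider the $8\times8$ matrix
$$\widehat H=(H\oplus H)+\tau^{-1/2}(e_4e_5^T+e_8e_3^T).$$
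It lies at distance $\tau^{-1/2}$ from $H\oplus H$. Its weighted directed graph has exactly three cycles. The cycles $(1,2,3)$ and $(5,6,7)$ have weight $\tau$. The cycle $(3,4,5,6,7,8)$ has weight $\tau^2$ and meets both of the others. Expanding the determinant over families of disjoint cycles gives
$$\det(zI-\widehat H)=z^8-2\tau z^5+\tau^2z^2-\tau^2z^2=z^5(z^3-2\tau).$$

By (11), $\dim\ker\mathcal K_\Gamma(\widehat H)\ge3$ for every $\Gamma$. Hence $s_{-3}(\mathcal K_\Gamma(H\oplus H))\le\tau^{-1/2}$. The singular values of $\mathcal K_\Gamma(H\oplus H)$ are those of $\mathcal K_\Gamma(H)$, each taken twice. Therefore
$$s_{-2}(\mathcal K_\Gamma(H))\le\tau^{-1/2}.$$

Up to a permutation, $\mathcal K_\Gamma(A_\tau)$ is the direct sum of $\mathcal K_\Gamma(H)$ and $r-2$ copies of the singular matrix $\Gamma$. So it has at least $r$ singular values that are at most $\tau^{-1/2}$. This proves $\mu_r(A_\tau,0)\le\tau^{-1/2}$.

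### The lower bound at $\lambda=0$

Now $n=r+2$, and implied constants may depend on $r$. Let $\eta=\|E\|\le1$.

If $0$ has multiplicity at least $n-2$ as an eigenvalue of $A_\tau+E$, then the sum of the principal $3\times3$ minors of $A_\tau+E$ vanishes. For $A_\tau$ this sum equals $\tau$. No principal $3\times3$ submatrix contains both positions $(1,2)$ and $(3,4)$. So the sum for $A_\tau+E$ is $\tau+O(\eta\tau)$, and its vanishing forces $\eta\ge c_r$.

### The lower bound for arbitrary $\lambda$

Write $A_\tau=\tau W+D$, where $W=e_1e_2^T+e_3e_4^T$ and $\|D\|=1$. Note that $W^2=0$.

Expand $p_k=\operatorname{tr}(A_\tau+E)^k$ into words in $\tau W$, $D$ and $E$. A word with two cyclically adjacent letters $W$ has trace zero. Every other word that contains $E$ has at most $\lfloor k/2\rfloor$ letters $W$. The nonzero eigenvalues of $A_\tau$ are the three cube roots of $\tau$. Consequently
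$$p_1=O(\eta),\qquad p_2=O(\eta\tau),\qquad p_3=3\tau+O(\eta\tau),\qquad p_5=O(\eta\tau^2).\tag{12}$$

*Claim.* If a list $(\lambda,\dots,\lambda,\alpha,\beta)$ with $r\ge3$ copies of $\lambda$ has power sums $p_1=p_2=p_5=0$, then the list is zero.

To prove this, put $f(x)=(1-\lambda x)^r(1-\alpha x)(1-\beta x)$. Since $f=\exp(-\sum_kp_kx^k/k)$, the coefficients of $x$, $x^2$ and $x^5$ in $f$ vanish. If $\lambda=0$, then $\deg f\le2$, so $f=1$ and $\alpha=\beta=0$.

If $\lambda\ne0$, then $f'$ is a nonzero polynomial of degree at most $r+1$ that is divisible by $x^2(1-\lambda x)^{r-1}$. So it is a nonzero constant multiple of that polynomial. Its coefficient of $x^4$ is then a nonzero multiple of $\binom{r-1}2\lambda^2\neq0$. This contradicts the vanishing of the coefficient of $x^5$ in $f$, and the claim follows.

By compactness and homogeneity, there is $c'>0$ such that every such list with maximum modulus $\rho>0$ satisfies
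$$|p_1|\rho^{-1}+|p_2|\rho^{-2}+|p_5|\rho^{-5}\ge c'.\tag{13}$$

Suppose $A_\tau+E$ has an eigenvalue of multiplicity at least $r$, and let $\rho$ be its spectral radius. We may assume that $\eta$ is below a small constant. Then (12) gives $n\rho^3\ge|p_3|\ge\tau$. Substituting (12) into (13) yields $c'=O(\eta\tau^{1/3})$. Hence $\eta\ge c_r\tau^{-1/3}$, after decreasing $c_r$ if necessary. ∎

**Remark.** For $r=3$ the example also shows that the condition $\gamma_{12}\gamma_{23}\ne0$ at a maximizer, stated in [IN], is not by itself sufficient for equality.

The matrix $A_\tau$ has two Jordan blocks of size one at $0$. By (11), $s_{-3}(\mathcal K_\Gamma(A_\tau))$ is positive when $\gamma_{12}\gamma_{23}\ne0$ and zero otherwise. So it is enough to show that the supremum is attained.

For invertible $A$ of order at least 3, the matrix $\mathcal K_\Gamma(A)^{-1}$ has the blocks
$$-\gamma_{12}A^{-2},\qquad-\gamma_{23}A^{-2},\qquad\gamma_{12}\gamma_{23}A^{-3}-\gamma_{13}A^{-2}.$$
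The largest of their smallest singular values tends to infinity as $\|\Gamma\|\to\infty$. Hence $s_{-3}(\mathcal K_\Gamma(A))\to0$. This function is 1-Lipschitz in $A$, uniformly in $\Gamma$, so the same limit holds for $A_\tau$. The supremum is therefore attained, necessarily with $\gamma_{12}\gamma_{23}\ne0$.

## 8. Proof of Proposition E

We claim that $w_r(A)\le\varepsilon$ if and only if there are $V\in\mathbb C^{n\times r}$, $Y\in\mathbb C^{r\times r}$, and an upper triangular $\Lambda\in\mathbb C^{r\times r}$ with constant diagonal, such that
$$V^*V=I,\qquad(AV-V\Lambda)^*(AV-V\Lambda)+Y^*Y=\varepsilon^2I.\tag{14}$$
The second equation is solvable in $Y$ exactly when $\|AV-V\Lambda\|\le\varepsilon$. Given an optimal $E$, a partial Schur form $(A+E)V=V\Lambda$ solves (14). Conversely, given (14), take $E=-(AV-V\Lambda)V^*$.

The equations (14) have degree at most 3 in the real and imaginary parts of the entries of
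$$V^*V,\qquad V^*AV,\qquad V^*A^*AV,\qquad\Lambda,\qquad Y.$$
These are $k=O(r^2)$ polynomials of degree at most 2 in $O(nr)$ real unknowns. Summing squares and clearing denominators turns (14) into one equation $p(\mathcal Q(x))=0$. Here $\deg p\le6$, the map $\mathcal Q$ is quadratic with $k$ components, and both have integer coefficients.

By the main theorem of Grigoriev and Pasechnik [GP], real solvability of such an equation in $s$ unknowns can be decided in $(s\deg p)^{O(k)}$ integer operations. The integers involved have bit size at most $(s\deg p)^{O(k)}$ times that of the input. For fixed $r$ this is polynomial time. ∎

## References

[AB] R. Alam and S. Bora, On sensitivity of eigenvalues and eigendecompositions of matrices, *Linear Algebra Appl.* 396 (2005), 273–301.

[BHM] R. Byers, C. He and V. Mehrmann, Where is the nearest non-regular pencil?, *Linear Algebra Appl.* 285 (1998), 81–105.

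[BLP] L. Boulton, P. Lancaster and P. Psarrakos, On pseudospectra of matrix polynomials and their boundaries, arXiv:math/0604229.

[BT] V. Blondel and J. N. Tsitsiklis, NP-hardness of some linear control design problems, *SIAM J. Control Optim.* 35 (1997), 2118–2127.

[DNN] F. Dopico, V. Noferini and L. Nyman, A Riemannian optimization method to compute the nearest singular pencil, *SIAM J. Matrix Anal. Appl.* 45 (2024).

[Fu] M. Fu, Pole placement via static output feedback is NP-hard, *IEEE Trans. Automat. Control* 49 (2004), 855–857.

[Ga] F. R. Gantmacher, *The Theory of Matrices*, Vol. 1, Chelsea, 1959.

[GJ] M. R. Garey and D. S. Johnson, *Computers and Intractability*, Freeman, 1979.

[GP] D. Grigoriev and D. V. Pasechnik, Polynomial-time computing over quadratic maps I: sampling in real algebraic sets, *Comput. Complexity* 14 (2005), 20–52; arXiv:cs/0403008.

[GS] N. Gillis and P. Sharma, On computing the distance to stability for matrices using linear dissipative Hamiltonian systems, *Automatica* 85 (2017), 113–121.

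[IN] Kh. D. Ikramov and A. M. Nazari, On the distance to the closest matrix with triple zero eigenvalue, *Math. Notes* 73 (2003), 511–520.

[KM] M. Karow and E. Mengi, Matrix polynomials with specified eigenvalues, *Linear Algebra Appl.* 466 (2015), 457–482.

[KMNT] D. Kressner, E. Mengi, I. Nakić and N. Truhar, Generalized eigenvalue problems with specified eigenvalues, *IMA J. Numer. Anal.* 34 (2014), 480–501.

[Lö] J. Löfberg, Static output-feedback stabilization is NP-hard, arXiv:2609.16886.

[Ma] A. N. Malyshev, A formula for the 2-norm distance from a matrix to the set of matrices with multiple eigenvalues, *Numer. Math.* 83 (1999), 443–454.

[Me] E. Mengi, Locating a nearest matrix with an eigenvalue of prespecified algebraic multiplicity, *Numer. Math.* 118 (2011), 109–135.

[NP1] V. Noferini and F. Poloni, Nearest Ω-stable matrix via Riemannian optimization, *Numer. Math.* 148 (2021), 817–851.

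[NP2] V. Noferini and F. Poloni, Matrix nearness problems revisited, arXiv:2610.40313.

[ONV] F.-X. Orbandexivry, Yu. Nesterov and P. Van Dooren, Nearest stable system using successive convex approximations, *Automatica* 49 (2013), 1195–1203.

[PR] S. Poljak and J. Rohn, Checking robust nonsingularity is NP-hard, *Math. Control Signals Systems* 6 (1993), 1–9.

[Sc] T. J. Schaefer, The complexity of satisfiability problems, *Proc. 10th ACM STOC* (1978), 216–226.

[SOF] *Complexity of output feedback stabilization*, arXiv:2609.20636; *On the NP-hardness of unconstrained static output feedback stabilization*, arXiv:2609.38728; *Computational complexity of static output feedback stabilization*, arXiv:2610.00390.
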